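\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Vi}{\mathbf{V}_{\mathrm{i}}}
\newcommand{\Vb}{\mathbf{V}_{\mathrm{b}}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal Kirchhoff problems without doubling of variables]{Well-posedness of nonlocal Hamilton-Jacobi Equations on a network without doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the comparison, existence and uniqueness theorem of Barles, Ley and Topp for coercive Hamilton-Jacobi Equations on a network, with nonlocal terms of order less than $1$ and with Kirchhoff and Dirichlet conditions at the vertices. Near any given point, we replace the subsolution by a function which is $C^1$ on each branch, and we use this function to test the supersolution. A single argument then covers the edges and both kinds of vertices, and no variables are doubled. The Lipschitz assumptions on the data are weakened to continuity, and the solution is shown to be Lipschitz continuous up to the Dirichlet vertices.
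\end{abstract}

\keywords{Hamilton-Jacobi Equations on networks, integro-differential operators, Kirchhoff conditions, viscosity solutions, comparison principle}

\maketitle

\section{Introduction.}

\subsection{Description of the problem.}
Let $\Gamma\subset\R^d$ be a finite network, with edges $E\in\EE$, whose set of vertices $\VV$ is split into interior vertices $\Vi$ and boundary vertices $\Vb$. This article deals with the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\lambda u-\I_E u(x)+H_E(x,u_x)=0, & x\in E,\ E\in\EE,\\[1mm]
-\sum_{E:\,x\in\bar E}\partial_E u(x)=B_x, & x\in\Vi,\\[1mm]
u(x)=h_x, & x\in\Vb.
\end{array}
\right.
\end{equation}
Here $\lambda>0$ and $\partial_E$ is the derivative in the direction entering $E$. The Hamiltonians $H_E$ are coercive but need not be convex. The operators $\I_E$ have order $\sigma<1$ and integrate over the whole network. The data of different edges are unrelated, and the vertex conditions are understood in the relaxed viscosity sense. The model case is a \emph{junction}, where one interior vertex is joined by a segment to each boundary vertex.

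Barles, Ley and Topp~\cite{blt24} proved that~\eqref{P} is well-posed. Their central result is the comparison principle on a junction, \cite[Theorem~5.1]{blt24}. Existence is their Theorem~4.4, and the extension to networks is their Theorem~7.4. Our purpose is to prove these results more simply.

\subsection{Earlier proofs.}
For local equations with quasiconvex Hamiltonians, Imbert and Monneau~\cite{im17} obtained comparison by doubling variables with a specially built vertex test function. Lions and Souganidis~\cite{ls16,ls17} treated Kirchhoff conditions without convexity, by studying the limiting difference quotients of the subsolution and of the supersolution at the vertex. Their method is presented in the book of Barles and Chasseigne~\cite{bc24}, and Forcadel, Imbert and Monneau~\cite{fim} developed it further for evolution problems.

The proof in~\cite{blt24} uses a different argument for each location of the maximum of $u-v$. Inside an edge, variables are doubled and the L\'evy measures are decomposed. At a boundary vertex, the authors invoke the analysis of Soner~\cite{soner} and Topp~\cite{topp}, with the H\"older estimate of~\cite{bklt}. At the junction, they extend the Lions--Souganidis lemmas to the nonlocal setting and distinguish two cases according to the order of the limiting slopes of $u$ and $v$. Their later work~\cite{blt25}, on local degenerate elliptic equations, has the same three parts.

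For local equations which are uniformly elliptic near the vertex, Ohavi~\cite{ohavi25} builds test functions on a small star by solving differential equations whose boundary values are read off the sub- or supersolution. Our test function is also defined on a small star and takes its boundary values from the subsolution, although it is built differently. See also~\cite{ohavi26} on comparison for discontinuous Hamiltonians.

\subsection{Results and method.}
Comparison is Theorem~\ref{teo-comp} and well-posedness is Theorem~\ref{teo-exist}. We work on a general network from the start, since a junction would be no easier.

The idea is the following. If $u-v$ has a positive maximum at $x$, we modify $u$ in a small ball around $x$, keeping its values at the center and on the boundary. The new function $w$ is $C^1$ on each branch of the ball, and is a classical subsolution there up to a small error (Lemma~\ref{lem-key}). The maximum of $w-v$ over $\Gamma$ is still attained in the ball, so $w$ is a test function for $v$, and this is a contradiction. Since the maximum is global, the two nonlocal terms are compared at one point and are automatically ordered. The location of $x$ is irrelevant, and nothing is used about $v$ except the definition of a supersolution.

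The choice of the slopes of $w$ at $x$, on an intermediate level set of the Hamiltonians, comes from the Lions--Souganidis argument as carried out in~\cite[Section~5]{blt24}. Step~1 of Lemma~\ref{lem-key} is a form of their lemma on difference quotients, which we reprove with a parabola. Our contribution is the replacement of $u$ by $w$. It removes the study of the slopes of $v$, the doubling of variables and the separate boundary analysis. It requires a Lipschitz bound on all of $\Gamma$, which we prove directly (Proposition~\ref{prop-reg}). In~\cite{blt24} the solution is only shown to be H\"older continuous at $\Vb$.

No result of~\cite{blt24} and no other comparison or regularity theorem is used. The statement of \cite[Theorem~5.1]{blt24} needs the customary correction at the Dirichlet vertices, see Remark~\ref{rem-bdry}. We do not discuss the results of~\cite{blt24} on viscous equations and flux-limited solutions.

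Sections~\ref{sec-eq} and~\ref{sec-visc} contain the assumptions and the notion of solution. Regularity, comparison and existence are proved in Sections~\ref{sec-reg}, \ref{sec-comp} and~\ref{sec-exist}.

\section{The equation on a network.}\label{sec-eq}

\subsection{Network and branches.}
The edges are finitely many disjoint, oriented, open segments of $\R^d$. The vertices are their endpoints, and no vertex lies in an edge. The set $\Gamma=\bigcup_E\bar E$ is connected. We write $\rho$ for its geodesic distance, $B_\tau(x)$ for the open balls and $dz$ for the length measure. Lipschitz constants refer to $\rho$, and $u_x$ is the derivative with respect to oriented arc length.

For any $x\in\Gamma$, put
$$d(x)=\rho(x,\VV\setminus\{x\})>0.$$
The ball $B_{d(x)}(x)$ is a union of segments issued from $x$, which we call the \emph{branches at $x$}. There is one for each incident edge if $x\in\VV$, and there are two if $x\notin\VV$. Once $x$ is fixed, $\gamma_i(t)$ denotes the point of the $i$-th branch at distance $t$ from $x$, and $u_i=u\circ\gamma_i$.

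\subsection{Assumptions.}
Throughout the article, $\lambda>0$ and the real numbers $B_x$, $h_x$ are given. We assume that, for some $C_H>0$,
\begin{equation}\label{H}
H_E\in C(\bar E\times\R),\qquad H_E(x,p)\geq C_H^{-1}|p|-C_H .
\end{equation}
For $E,E'\in\EE$, the kernel $\nu_{EE'}(x,r)$ is defined on $\bar E\times(0,\infty)$. We assume that, for some $\Lambda>0$ and $\sigma\in(0,1)$,
\begin{equation}\label{nu}
\begin{array}{c}
\text{$\nu_{EE'}$ is continuous in $x$ and measurable in $r$,}\\[1mm]
0\leq\nu_{EE'}(x,r)\leq\Lambda r^{-1-\sigma}.
\end{array}
\end{equation}
The hypotheses of~\cite{blt24} imply~\eqref{H} and~\eqref{nu}.

\subsection{The nonlocal term.}
For $x\in\bar E$ and a Borel function $u$, we set
$$\I_Eu(x)=\sum_{E'\in\EE}\int_{E'}[u(z)-u(x)]\,\nu_{EE'}(x,\rho(x,z))\,dz\in[-\infty,+\infty],$$
provided that the positive part or the negative part of the integrand is integrable over $\Gamma$.

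\begin{lema}\label{lem-I}
{\rm (i)} If $u(z)-u(x)\leq\min\{A,K\rho(x,z)\}$ for all $z\in\Gamma$, with $A,K\geq0$, then $\I_Eu(x)\leq CA^{1-\sigma}K^\sigma$, where $C$ depends only on the data.

{\rm (ii)} If $u$ is Lipschitz continuous, then $\I_Eu\in C(\bar E)$. If moreover the functions $u^k$ are equi-Lipschitz and converge uniformly to $u$, then $\I_Eu^k\to\I_Eu$ uniformly on $\bar E$.
\end{lema}

\begin{proof}
Let $E'$ have endpoints $a,b$, and let $s\in(0,\ell)$ be the arc length on $E'$ from $a$. On $E'$, the function $\rho(x,\cdot)$ equals $|s-\rho(x,a)|$ if $E'=E$, and $\min\{\rho(x,a)+s,\rho(x,b)+\ell-s\}$ otherwise. So it has at most two affine pieces, of slopes $\pm1$, which depend continuously on $x\in\bar E$. Therefore
$$\I_Eu(x)=\sum_{E'}\int_0^\infty \sum_{z\in E',\ \rho(x,z)=r}[u(z)-u(x)]\ \nu_{EE'}(x,r)\,dr,$$
and the inner sum has at most two terms. This gives (i), because
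$$\int_0^\infty\min\{A,Kr\}\,r^{-1-\sigma}dr=\frac{A^{1-\sigma}K^\sigma}{\sigma(1-\sigma)}.$$
If $u$ is Lipschitz continuous, the inner sum is bounded by a multiple of $\min\{1,r\}$. It is continuous at a given $x$, unless $r$ is one of the finitely many values of $\rho(x,\cdot)$ at the ends of the pieces. Hence $\I_Eu$ is continuous by dominated convergence. The last assertion is (i) applied to $\pm(u^k-u)$.
\end{proof}

\section{Viscosity solutions.}\label{sec-visc}

Fix $x\in\Gamma$. If the $i$-th branch at $x$ lies in $\bar E$, we set, for $y$ on this branch ($y=x$ included),
$$G_i(u,p,y)=\lambda u(y)-\I_Eu(y)+H_E(y,\pm p).$$
The sign is $+$ if $\gamma_i$ follows the orientation of $E$, and $-$ otherwise. With the convention $B_x=0$ for $x\notin\VV$, we also set, for $a\in\R$ and $\pp=(p_i)_i$,
$$F_x(a,\pp)=\begin{cases}-\sum_ip_i-B_x&\text{if }x\notin\Vb,\\ a-h_x&\text{if }x\in\Vb.\end{cases}$$
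A \emph{test function at $x$} is a function $\varphi$ on some ball $B_\tau(x)$ such that each $\varphi_i$ is $C^1$ on $[0,\tau)$. Its \emph{slopes} are the numbers $p_i=\varphi_i'(0)$. When $x\notin\VV$, it is $C^1$ across $x$ exactly when $p_1+p_2=0$.

\begin{defi}\label{def-visc}
An upper semicontinuous function $u:\Gamma\to\R$ is a subsolution of~\eqref{P} if, whenever $\varphi$ is a test function at $x$ with slopes $\pp$ and $u-\varphi$ has a local maximum at $x$,
\begin{align}
G_1(u,p_1,x)\leq0&\qquad\text{if $x\notin\VV$ and $p_1+p_2=0$,}\label{edge}\\
\min\big\{\min_iG_i(u,p_i,x),\,F_x(u(x),\pp)\big\}\leq0&\qquad\text{if $x\in\VV$.}\label{vertex}
\end{align}
Supersolutions are lower semicontinuous, and are defined with local minima, $\max$ in place of $\min$, and reversed inequalities. A solution is both a subsolution and a supersolution.
\end{defi}

At such a maximum point we have $u(z)-u(x)\leq C\rho(x,z)$ on $\Gamma$, since $u$ is bounded above. So $\I_Eu(x)\in[-\infty,+\infty)$ is well defined. The situation for supersolutions is symmetric.

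\begin{rema}
In \cite[Definitions~3.1 and~7.1]{blt24}, the maximum is taken over a ball $B_\delta(x)$, and $G_i$ is replaced by the quantity $G_i^\delta$ in which $\varphi$ is substituted for $u$ in the integral over that ball. As is well known (cf.~\cite{cs09} and \cite[Lemma~3.3]{blt24}), this is the same notion. Indeed, our test functions extend to $\Gamma$ after a cut-off, we have $G_i^\delta\leq G_i$ at the maximum point, and $G_i^\delta\to G_i$ as $\delta\to0$ by monotone convergence for the positive and negative parts of the integrand.
\end{rema}

We will use three elementary facts.

\smallskip\noindent
\textsl{1.- Points of the edges behave as Kirchhoff vertices.} Inequality~\eqref{vertex} also holds when $x\notin\VV$. Indeed, if $F_x=-p_1-p_2>0$, then adding $(-p_1-p_2)t$ to $\varphi_2$ produces a larger test function which is $C^1$ across $x$, and~\eqref{edge} applies. The same is true for supersolutions, with the signs reversed.

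\smallskip\noindent
\textsl{2.- Monotonicity.} If $w-v$ attains its maximum $m$ over $\Gamma$ at $y$, then $w(z)-w(y)\leq v(z)-v(y)$ for all $z$. Hence
\begin{equation}\label{mono}
G_i(v,p,y)\leq G_i(w,p,y)-\lambda m
\end{equation}
whenever both sides are defined. In particular, a function lying above a subsolution satisfies the subsolution conditions at the points where the two agree. So the maximum of two subsolutions is a subsolution.

\smallskip\noindent
\textsl{3.- Constants.} Let $b=\max_{x\notin\Vb}|B_x|$. Fix $C_0>0$ such that $C_0\geq|h_x|$ on $\Vb$, and $\lambda C_0\geq|H_E(x,p)|$ for all $E$, $x$ and $|p|\leq b$. Then $-C_0$ is a subsolution. Indeed, the slopes of a test function touching it from above are nonnegative, so they vanish in~\eqref{edge}. If $F_x>0$ in~\eqref{vertex}, then $x\in\Vi$ and $\sum_ip_i<b$, so $G_i\leq0$. In the same way, $C_0$ is a supersolution.

\section{Regularity of subsolutions.}\label{sec-reg}

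\begin{prop}\label{prop-reg}
Let $u$ be a subsolution of~\eqref{P} with $|u|\leq A$.
\begin{itemize}
\item[(i)] The function $u$ is continuous on $\Gamma\setminus\Vb$ and has a limit along each edge at each of its ends. Moreover $u(x)\leq h_x$ for $x\in\Vb$.
\item[(ii)] If $u$ is also continuous at the points of $\Vb$, then it is Lipschitz continuous on $\Gamma$, with a constant depending only on $A$ and the data.
\end{itemize}
\end{prop}

The first two steps below use cones in the usual way, as in \cite[Section~4]{blt24} and~\cite{bbci}. The third one carries the estimate up to the vertices.

\begin{proof}
The letter $C$ stands for constants depending only on $A$ and the data. By~\eqref{H} and Lemma~\ref{lem-I}\,(i), for all $x$, $i$, $p$ and $K\geq 0$,
\begin{equation}\label{coer}
u\leq u(x)+K\rho(x,\cdot)\ \text{ on }\Gamma\quad\Longrightarrow\quad G_i(u,p,x)\geq \frac{|p|}{C_H}-C(1+K^\sigma).
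\end{equation}
Since $\sigma<1$, there is $K_0>0$ such that this lower bound is positive whenever $|p|\geq K\geq K_0$.

\smallskip\noindent
{\it Step 1. Cones.} We claim that, for every $x\in\Gamma$,
\begin{equation}\label{cone}
u\leq u(x)+K\rho(x,\cdot)\ \text{ on }\Gamma,\qquad\text{where }K=K(x):=K_0+2A/d(x).
\end{equation}
Let $y$ be a maximum point of $u-K\rho(x,\cdot)$. Then $K\rho(x,y)\leq2A$, so $\rho(x,y)<d(x)$. By the triangle inequality, $u\leq u(y)+K\rho(y,\cdot)$ on $\Gamma$. If $y\neq x$, then $y\notin\VV$ and $K\rho(x,\cdot)$ is affine near $y$ with slope $\pm K$, so~\eqref{coer} at $y$ contradicts~\eqref{edge}. Thus $y=x$, which is the claim.

It follows that $u$ is locally Lipschitz continuous in $\Gamma\setminus\VV$. At a point of differentiability, $u$ is touched from above by a $C^1$ function (see \cite[Section~10.1.2]{evans}), so~\eqref{edge} holds with the derivative of $u$. Then~\eqref{coer} and~\eqref{cone} give
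\begin{equation}\label{rough}
|u_x|\leq Cd^{-\sigma}\quad\text{a.e. on }\Gamma.
\end{equation}
As $d^{-\sigma}$ is integrable, $u$ is absolutely continuous on each open edge and has limits at its ends.

\smallskip\noindent
{\it Step 2. Vertices.} Let $x\in\VV$ and $K=K(x)$. We use the cone in~\eqref{cone} as a test function. All the $G_i(u,K,x)$ are positive by~\eqref{coer}, so~\eqref{vertex} gives $u(x)\leq h_x$ if $x\in\Vb$.

Let now $x\in\Vi$. By upper semicontinuity, $u_j(0^+)\leq u(x)$ for each branch $j$. If this inequality is strict for some $j$, the cone still touches $u$ from above near $x$ after its $j$-th slope is changed to any $p_j\leq-K$. All the $G_i$ remain positive by~\eqref{coer}, while $F_x\to+\infty$ as $p_j\to-\infty$. This contradicts~\eqref{vertex}, and (i) is proved.

\smallskip\noindent
{\it Step 3. The global bound.} Assume that $u\in C(\Gamma)$. If $\alpha$ is a geodesic of length $r$ starting from $x\notin\VV$, then
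\begin{equation}\label{weight}
\int_\alpha d^{-\sigma}\,dz\leq C\,r\,d(x)^{-\sigma}.
\end{equation}
Indeed, if $r\leq d(x)/2$, then $d\geq d(x)/2$ along $\alpha$. If $r>d(x)/2$, the integral is at most $r^{1-\sigma}+\int_{\{d<r\}}d^{-\sigma}dz\leq Cr^{1-\sigma}$, which again gives~\eqref{weight}.

For $\e>0$, put $\omega=1+\e d^{-\sigma}$ and $m=\|u_x/\omega\|_{L^\infty(\Gamma)}$. This number is finite by~\eqref{rough}. Since $u$ is continuous at the vertices, we may integrate its derivative along geodesics, and~\eqref{weight} gives $u\leq u(x)+Cm\,\omega(x)\rho(x,\cdot)$ on $\Gamma$ for all $x\notin\VV$. Using~\eqref{edge}, \eqref{coer} and $\omega\geq1$, we obtain
$$|u_x|\leq C\big(1+(m\omega)^\sigma\big)\leq C(1+m^\sigma)\,\omega\quad\text{a.e.}$$
Hence $m\leq C(1+m^\sigma)$, so $m$ is bounded independently of $\e$. Letting $\e\to0$ proves (ii).
\end{proof}

\section{Comparison for the Kirchhoff-Dirichlet problem.}\label{sec-comp}

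\begin{teo}\label{teo-comp}
Assume~\eqref{H} and~\eqref{nu}. Let $u$ be a subsolution and $v$ a supersolution of~\eqref{P}.
\begin{itemize}
\item[(i)] If $u$ is continuous at the points of $\Vb$, then $u\leq v$ on $\Gamma$.
\item[(ii)] Suppose that each boundary vertex has a single incident edge, as in a junction. Then, with no continuity assumption, $u\leq v$ on $\Gamma\setminus\Vb$, and $\limsup_{y\to x,\,y\neq x}u(y)\leq v(x)$ for $x\in\Vb$.
\end{itemize}
\end{teo}

\begin{rema}\label{rem-bdry}
The conclusion of \cite[Theorem~5.1]{blt24} is written as $u\leq v$ on $\Gamma$. At the points of $\Vb$ it has to be read as in (ii), since it is false otherwise. To see this, take a junction with zero kernels, $H_E=|p|$, $B_x=0$ and $h_x=1$. Then $v=0$ is a solution, and the indicator function of $\Vb$ is a subsolution. The same authors use the form (ii) in \cite[Theorem~4.1]{blt25}.
\end{rema}

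The theorem rests on the following lemma, which involves the subsolution alone.

\begin{lema}\label{lem-key}
Let $u$ be a Lipschitz continuous subsolution, $x\in\Gamma$ and $\eta>0$. There are $\tau\in(0,d(x))$ and a Lipschitz continuous function $w$ on $\Gamma$ such that
\begin{itemize}
\item[(a)] $w=u$ at $x$ and outside $B_\tau(x)$, and each $w_i$ is $C^1$ on $[0,\tau]$;
\item[(b)] $G_i(w,w_i'(t),\gamma_i(t))<2\eta$ for all $i$ and all $t\in[0,\tau)$;
\item[(c)] $F_x(a,\rr)<0$ for all $a<u(x)$, where $\rr=(w_i'(0))_i$.
\end{itemize}
\end{lema}

\begin{proof}
By Lemma~\ref{lem-I}\,(ii), $G_i(u,p,\gamma_i(t))$ is continuous in $(p,t)$ up to $t=0$. Put $g_i(p)=G_i(u,p,x)$. Suppose that $g_i>0$ on a compact interval $P$. Then, for all small $\tau$ and all $\psi\in C^1([0,\tau])$ whose derivative takes its values in $P$,
\begin{equation}\label{MP}
u_i\leq\psi\ \text{ at $0$ and at $\tau$}\quad\Longrightarrow\quad u_i\leq\psi\ \text{ on }[0,\tau].
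\end{equation}
Indeed, $G_i(u,\psi'(t),\gamma_i(t))>0$ on $(0,\tau)$, so~\eqref{edge} excludes an interior maximum of $u_i-\psi$.

Since $u$ is Lipschitz continuous, there is a sequence $\tau_k\downarrow0$ such that, for every $i$,
$$s_i^k:=\frac{u_i(\tau_k)-u(x)}{\tau_k}\longrightarrow s_i\in\R .$$

\noindent
{\it Step 1. We have $g_i(s_i)\leq0$.} Otherwise, $g_i>0$ on $P=[s_i-2\e,s_i+2\e]$ for some $\e>0$. Fix $k$ so large that $|s_i^k-s_i|<\e$ and that~\eqref{MP} holds with $\tau=\tau_k$. The parabola
$$\psi(t)=u(x)+s_i^kt-\e t(1-t/\tau_k)$$
agrees with $u_i$ at $0$ and at $\tau_k$, and $\psi'\in P$ in between. Hence $u_i\leq\psi$ on $[0,\tau_k]$. This gives $s_i\leq\psi'(0)=s_i^k-\e$, a contradiction.

\smallskip\noindent
{\it Step 2. Choice of the slopes.} Let $(l_i,r_i)$ be the connected component of $\{g_i<\eta\}$ which contains $s_i$. It is bounded by~\eqref{H}, and $g_i(r_i)=\eta$. So we can pick $p_i\in(s_i,r_i)$ with $g_i(p_i)>0$. For large $k$ we have $s_i^k<p_i$, and~\eqref{MP} with $P=\{p_i\}$ yields $u_i(t)\leq u(x)+p_it$ on $[0,\tau_k]$, for every $i$.

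We apply~\eqref{vertex}, which is valid whether or not $x$ is a vertex. All the $g_i(p_i)$ are positive, so $F_x(u(x),\pp)\leq0$. Let $\rr=(r_i)_i$ and $a<u(x)$. Since $r_i>p_i$, both expressions of $F_x$ give $F_x(a,\rr)<F_x(u(x),\pp)\leq0$.

\smallskip\noindent
{\it Step 3. Construction of $w$.} For large $k$ we have $s_i^k\in(l_i,r_i)$. Hence there is a continuous function $q_i^k:[0,\tau_k]\to[l_i,r_i]$ with $q_i^k(0)=r_i$ and with mean value $s_i^k$. Define
$$w_i^k(t)=u(x)+\int_0^tq_i^k\quad\text{for }0\leq t\leq\tau_k,\qquad w^k=u\quad\text{outside }B_{\tau_k}(x).$$
The two definitions agree at $t=\tau_k$, and $w^k$ satisfies (a) and (c) with $\tau=\tau_k$. The functions $w^k$ are equi-Lipschitz and converge uniformly to $u$. By Lemma~\ref{lem-I}\,(ii), as $k\to\infty$,
$$G_i(w^k,p,\gamma_i(t))=g_i(p)+o(1)\leq\eta+o(1),$$
uniformly for $p\in[l_i,r_i]$ and $t\in[0,\tau_k]$. So (b) holds for large $k$.
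\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-comp}]
It suffices to prove the theorem for the subsolution $\max\{u,-C_0\}$, so we may assume that $u$ is bounded.

(i) By Proposition~\ref{prop-reg}, $u$ is Lipschitz continuous. Suppose that $M=\max_\Gamma(u-v)>0$, and let $x$ be a maximum point. Take $\tau$ and $w$ from Lemma~\ref{lem-key} with $\eta=\lambda M/2$. By (a), $w-v$ equals $M$ at $x$ and is at most $M$ outside $B_\tau(x)$. So its maximum over $\Gamma$ is at least $M$ and is attained at some $y\in B_\tau(x)$. Thus $v-w$ has a minimum at $y$, and $w$ is a test function there. Whenever $y=\gamma_i(t)$, \eqref{mono} and (b) give
$$G_i(v,w_i'(t),y)\leq G_i(w,w_i'(t),y)-\lambda M<0 .$$
If $y\neq x$, this contradicts the supersolution form of~\eqref{edge}. If $y=x$, it holds for every $i$, and $F_x(v(x),\rr)<0$ by (c). This contradicts the supersolution form of~\eqref{vertex}.

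(ii) By Proposition~\ref{prop-reg}\,(i), $u$ has a limit at each $x\in\Vb$, and this limit is at most $u(x)\leq h_x$. Replace $u(x)$ by this limit. The new function is continuous and satisfies $F_x\leq0$ on $\Vb$, and the nonlocal terms at all other points are unchanged. It is therefore a subsolution, and (i) applies to it.
\end{proof}

\section{Existence for the Kirchhoff-Dirichlet problem.}\label{sec-exist}

\begin{teo}\label{teo-exist}
Assume~\eqref{H} and~\eqref{nu}. Then~\eqref{P} has exactly one solution $u\in C(\Gamma)$, and it is Lipschitz continuous on $\Gamma$.
\end{teo}

In particular, under the hypotheses of~\cite{blt24}, $u$ coincides with the solution constructed there by vanishing viscosity. We use Perron's method~\cite{ishii}, a possibility noted in \cite[Remark~4.5]{blt24}. Proposition~\ref{prop-reg} lets us work with equi-Lipschitz functions only.

\begin{proof}
Uniqueness follows from Theorem~\ref{teo-comp}\,(i). Let $\mathcal S$ be the set of continuous subsolutions $w\geq-C_0$. It contains $-C_0$ and is stable under finite maxima. Its elements are at most $C_0$ by Theorem~\ref{teo-comp}, hence equi-Lipschitz by Proposition~\ref{prop-reg}. As $\Gamma$ is compact, $u=\sup_{w\in\mathcal S}w$ is Lipschitz continuous and is the uniform limit of a sequence $u^k\in\mathcal S$. Below, test functions at points $x\notin\VV$ are $C^1$ across $x$.

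\smallskip\noindent
{\it Step 1. $u$ is a subsolution.} Let $u-\varphi$ have a local maximum at $x$, where $\varphi$ has slopes $\pp$. Adding $\rho(x,\cdot)^2$ to $\varphi$, we may assume that the maximum is strict. Then $u^k-\varphi$ has local maximum points $x_k\to x$. Along a subsequence, one of two things happens. Either $x_k=x\in\VV$ and $F_x(u^k(x),\pp)\leq0$, or there is a fixed $i$ such that $x_k=\gamma_i(t_k)$ with $t_k\geq0$ and $G_i(u^k,\varphi_i'(t_k),x_k)\leq0$. The first inequality clearly passes to the limit, and so does the second by Lemma~\ref{lem-I}\,(ii).

\smallskip\noindent
{\it Step 2. $u$ is a supersolution.} Suppose that this fails at $x$. Then there is a test function $\varphi\leq u$ on a ball $B_\tau(x)$, $\tau<d(x)$, with bounded derivatives and $\varphi(x)=u(x)$, whose slopes satisfy
$$G_i(u,p_i,x)<0\ \text{ for all }i,\qquad F_x(u(x),\pp)<0\ \text{ if }x\in\VV.$$
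For $0<\e<\tau^2$, let $w^\e=\max\{u,\varphi+\e-\rho(x,\cdot)^2\}$ in $B_\tau(x)$, and $w^\e=u$ elsewhere. The open set $U_\e=\{w^\e>u\}$ contains $x$ and is contained in $B_{\sqrt\e}(x)$. The functions $w^\e$ are equi-Lipschitz and converge uniformly to $u$ as $\e\to0$.

Outside $U_\e$, the function $w^\e$ satisfies the subsolution conditions by~\eqref{mono}. In $U_\e$ it is $C^1$ away from $\VV$, and Lemma~\ref{lem-I}\,(ii) gives, uniformly for $\gamma_i(t)\in U_\e$,
$$G_i\big(w^\e,(w_i^\e)'(t),\gamma_i(t)\big)=G_i(u,p_i,x)+o(1).$$
So~\eqref{edge} holds in $U_\e\setminus\VV$ for small $\e$. Finally, if $x\in\VV$, any test function touching $w^\e$ from above at $x$ has slopes $q_i\geq p_i$. Then $F_x(w^\e(x),\mathbf q)\leq F_x(u(x),\pp)+\e<0$ for small $\e$, which gives~\eqref{vertex}. Thus $w^\e\in\mathcal S$ and $w^\e(x)>u(x)$, contrary to the definition of $u$.
\end{proof}

\end{document}
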